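# Symmetry Crossover of All Moments of the Transmission in Quasi-1-dimensional Disordered Wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transfer Hamiltonian of the supersymmetric sigma model of a thick disordered wire is studied for arbitrary strength of time reversal breaking. An exact eigenfunction is found for the $q$-th moment of the local density of states, for every $0\le q\le1$. Its eigenvalue follows from two Riccati equations. With the usual non-crossing property of the leading eigenvalue, it gives the generalized Lyapunov exponent throughout the orthogonal–unitary crossover. The decay length of each moment is shown to increase strictly with the field $B$, and to double only in the unitary limit. At weak fields it changes as $|B|^{1+2q}$ for $q<1/2$, and as $B^2\ln^2|B|$ for the average transmission. The distribution of the transmission is not log-normal in the crossover.

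PACS numbers: 72.15.Rn, 73.20.Fz, 02.20.Qs

---

The localization length of a thick disordered wire is $L_{CO}=\pi\hbar\nu\mathcal A D_0$ without magnetic field, and $L_{CU}=2L_{CO}$ when time reversal symmetry is fully broken [1,2]. Here $\nu$ is the density of states, $\mathcal A$ the cross section and $D_0$ the diffusion constant. The doubling has been seen in the activation energy of GaAs wires [3].

The crossover between these limits was first discussed by heuristic and scaling arguments [4]. Kettemann [5] defined a length by the gap $E_G$ of the compact sigma model for the autocorrelation of spectral determinants. He obtained the interpolation $E_G\propto2+\sqrt{49+X^2}-\sqrt{25+X^2}$, with $X\propto B$. This approach was extended to ballistic cross sections in Ref. [6]. Averages of transport quantities require the full supersymmetric model, however. Kolesnikov and Efetov [7] could treat that model only at weak fields, and concluded that averaged tails decay with $L_{CU}$ in any nonzero field. Simulations found a smooth crossover instead [8,9]. Later exact results, for the zero mode at finite frequency [10] and for Lyapunov spectra at finite channel number [11], concern pure symmetry classes.

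Here the supersymmetric problem is solved at all fields, for a continuous family of moments. Consider a wire of length $L$ without spin dependent scattering, attached to an ideal lead at one end and closed at the other. Let $\rho$ be the local density of states at the closed end, in units of $\nu$. Define lengths $\xi_q$ by

$$\langle\rho^q\rangle\sim e^{-\chi L/\xi_q},\qquad \chi=qp,\quad p=1-q,\quad 0\le q\le1 .\tag{1}$$

In the pure classes $\xi_q$ equals $L_{CO}$ or $L_{CU}$ for all $q$. The field enters through

$$\kappa=\frac{e|B|}{\hbar}L_{CU}\big(\overline{r_\perp^2}\big)^{1/2}=\frac{L_{CU}}{2L_B}.$$

This is the $X$ of Refs. [5,7]. The coordinate $r_\perp$ is perpendicular to wire and field, and $L_B$ is the magnetic dephasing length of weak localization.

The result is

$$\boxed{\ \xi_q=L_{CO}\Big(1+\frac vu\Big),\qquad q(1-q)=a(u+v)\big[1+(\kappa-a)(u+v)\big].\ }\tag{2}$$

The second equation fixes the parameter $a$. The numbers $u=R(1)$ and $v=S(1)$ are determined by

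$$R'=\kappa(R^2-1)+a\,\frac{R^2-2uxR+u^2}{x^2-1},\qquad x\ge1,\quad R(\infty)=1,\tag{3}$$

$$S'=\kappa(1-S^2)-\frac{2S}{y}+a\,\frac{S^2-2vyS+v^2}{1-y^2},\qquad 0\le y\le1,\quad S(0)=0,\tag{4}$$

on the branch which starts at $a=0$.

We show by direct calculation that Eq. (2) gives an exact eigenvalue of the transfer Hamiltonian, and that this branch exists for all $\kappa$ and $q$. One standard property is assumed and not derived: the leading eigenvalue is not crossed by another one as $q$ or $\kappa$ varies. At finite channel number this is the Perron–Frobenius property of random matrix products [12], and we take it to persist in the thick wire limit. It identifies our level as the leading one, since the level is the supersymmetric ground state at $q=0$. For each $q$ it also joins the known lowest level at both ends of the crossover.

The lengths $\xi_q$ govern transport as well. Attach a matched single-channel contact to the closed end, with reflection amplitude $r$ and transmission $T=1-|r|^2$. Then $\rho=T/|1+r|^2$, and the phase of $r$ is uniformly distributed [13]. Therefore $\langle\rho^q\rangle=\langle P_{q-1}(2/T-1)\rangle$, with $P$ the Legendre function, and $\langle T^q\rangle$ obeys Eq. (1) for $q<1/2$. The Mehler–Fock transform gives

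$$\langle T\rangle=2\pi\int_0^\infty dt\,\frac{t\tanh\pi t}{\cosh\pi t}\,\langle\rho^{1/2+it}\rangle .$$

For long wires the point $t=0$ dominates, so that $\langle T\rangle\sim\exp(-L/4\xi_{1/2})$.

*The Transfer Hamiltonian*

The moments are represented by powers of $(z,Qz)$ [14]. Here $Q$ is Efetov's $8\times8$ supermatrix, and $z$ is a null vector of the bosonic sector, normalized at the saddle point by $(z,\Lambda z)=1$. The field only adds a term to the action, so

$$\langle\rho^q\rangle=\Big[e^{-\mathcal HL/L_{CU}}F_0\Big]_{Q=\Lambda},\qquad F_0=\overline{(z,Qz)^q},\qquad \mathcal H=-\Delta+\kappa^2(x^2-y^2).\tag{5}$$

The variables $x\ge1$ and $|y|\le1$ are the cooperon eigenvalues $\lambda_{1c},\lambda_c$ of the magnetic parametrization [7,15]. The bar denotes the average over $z\to e^{i\varphi\tau_3}z$, which is allowed because $\mathcal H$ and $\Lambda$ have this symmetry. We seek solutions of $\mathcal HF=\epsilon F$, where $\epsilon=\chi L_{CU}/\xi_q$.

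Both $\mathcal H$ and $F_0$ are invariant when $Q$ and $z$ are rotated together by the group $U(1,1|2)$ which commutes with $\tau_3$. Such a rotation brings $Q$ to a bosonic and a fermionic block, $\mathbf e_B\cdot\boldsymbol\sigma$ and $\mathbf e_F\cdot\boldsymbol\sigma$, with $\tau_3=\sigma_3$ in each. The unit vectors are

$$\mathbf e_B=(\sqrt{1-x^2},0,x),\qquad \mathbf e_F=(\sqrt{1-y^2},0,y).$$

We write $s=\sqrt{1-x^2}\sqrt{1-y^2}$. The vector $z$ splits into a commuting spinor $\psi_B$ and an anticommuting spinor $\psi_F$. Invariant functions depend on

$$\mathbf m=\bar\psi_B\boldsymbol\sigma\psi_B,\qquad \boldsymbol\mu=\bar\psi_F\boldsymbol\sigma\psi_F,\qquad n=\bar\psi_F\psi_F=-\bar\psi_B\psi_B .$$

These obey $\mathbf m^2=n^2$, $\mu_i\mu_j=-\delta_{ij}n^2$ and $n\mu_i=0$.

On such functions each angular derivative in $\Delta$ acts as a generator on $z$, divided by the length of the corresponding displacement of $Q$. Within the blocks the geometry is that of $H^2\times H^2$ and $S^4$. The pair of generators which mixes $\psi_B$ with $\psi_F$ has squared length $4(1-\mathbf e_B\cdot\mathbf e_F)$. The other three mixing pairs follow by acting on $\mathbf e_F$ and $\boldsymbol\mu$ with $g\in\{\pm1,\pm\mathrm{diag}(-1,-1,1)\}$. Thus

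$$\Delta=\Delta_r+\mathbf L^2-\frac{\mathbf I^2}{y^2}-\frac{L_3^2}{x^2-1}-\frac{L_3^2}{1-y^2}+\frac12\sum_g\frac{g\,\mathcal E\,g}{1-\mathbf e_B\cdot g\mathbf e_F},\tag{6}$$

$$\Delta_r=J^{-1}\big[\partial_xJ(x^2-1)\partial_x+\partial_yJ(1-y^2)\partial_y\big],\qquad J=\frac{y^2}{(x^2-y^2)^2}.$$

The Berezinian $J$ is that of Refs. [7,15]. $\mathbf L$ is the angular momentum of $\mathbf m$. $\mathbf I^2$ is the $SU(2)$ Casimir operator of the fermionic block, equal to 2 on $\mu_3$ and to 0 on $1,\mu_1,\mu_2,n^2$. $\mathcal E$ is the symmetrized product of the two mixing generators. With $\mathbf D=\partial_{\mathbf m}-\partial_{\boldsymbol\mu}$ and all derivatives ordered to the right, the chain rule gives

$$\mathcal E=n^2(\partial_n^2+\mathbf D^2)+2n(\mathbf m-\boldsymbol\mu)\cdot\mathbf D\,\partial_n-\mathbf m\cdot\boldsymbol\mu\,(\partial_n^2-\mathbf D^2)-2(\mathbf m\cdot\mathbf D)(\boldsymbol\mu\cdot\mathbf D)-2(\mathbf m+\boldsymbol\mu)\cdot\mathbf D .$$

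Let $Y_l(\mathbf m)$ be the axially symmetric harmonic of degree $l$ which equals $m_3^l$ at $\mathbf m^2=0$. The operator $\mathcal E$ annihilates all functions of $\mathbf M=\mathbf m+\boldsymbol\mu$, and

$$\mathcal EY_q=-2qY_q(\mathbf M)=-2q\Big[Y_q+\frac{q\,m_3^{q-2}}{q-p}\,(q\,m_3\mu_3+p\,\mathbf m_\perp\!\cdot\boldsymbol\mu_\perp)\Big],$$

$$\mathcal E\,n^2Y_{q-2}=-\mathbf M^2Y_{q-2}(\mathbf M)=-2(\mathbf m\cdot\boldsymbol\mu+p\,n^2)Y_{q-2}.$$

Hence $\mathcal H$ closes on functions with four components $f_i(x,y)$,

$$F=\frac{f_1-pf_2}{q}Y_q+\frac{p^2(f_1-qf_2)}{p-q}\,n^2Y_{q-2}+m_3^{q-2}\big(f_3\,m_3\mu_3+pf_4\,\mathbf m_\perp\!\cdot\boldsymbol\mu_\perp\big).\tag{7}$$

The pole at $q=1/2$ cancels against the one in $Y_q$. The operators act on the components as follows.

- $\mathcal E$ replaces $f_2$ and $f_4$ by $2(f_3-f_1)$, and $f_1$ and $f_3$ by $2(f_3-f_1)+2\chi(f_2-f_4)$.
- $\mathbf L^2+\chi$ maps $(f_1,f_2,f_3,f_4)$ to $(2f_1-2\chi f_2,\,2f_1,\,0,\,0)$.
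- The four $g$ change the signs of $f_3$ and $f_4$ in all possible ways.

With $\mathcal L=\Delta_r-\kappa^2(x^2-y^2)+\epsilon-\chi$, the eigenvalue problem becomes

$$\begin{aligned}
\mathcal Lf_2&=-(2-w_0)f_1-w_3f_3,\\
\mathcal L(f_1-f_2)&=\chi\,[(2-w_0)f_2+w_4f_4],\\
\big(\mathcal L-\tfrac{2}{y^2}\big)f_3&=w_3f_1-w_0f_3+\chi\,(w_{34}f_4-w_3f_2),\\
\big(\mathcal L-\tfrac1{x^2-1}-\tfrac1{1-y^2}\big)f_4&=w_4f_1-w_{34}f_3 .
\end{aligned}\tag{8}$$

The sums over $g$ give the weights

$$(w_0,w_3,w_4,w_{34})=\frac{4\big(x^2+y^2-2x^2y^2,\ \ xy(2-x^2-y^2),\ \ s(x^2+y^2),\ \ 2sxy\big)}{(x^2-y^2)^2}.$$

As a check, $F_0/q$ has the components $(xP,\ (1-x^2)P'/\chi,\ yP,\ sP'/\chi)$, with $P=P_{q-1}(x)$. They solve Eq. (8) at $\kappa=0$ with the known orthogonal value $\epsilon=2\chi$.

*The Exact Eigenfunction*

The weights couple $x$ and $y$. Nevertheless there is a solution which is bilinear in functions of one variable, like the zero modes of Ref. [10]. Put $k=\kappa-a$ and consider

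$$\phi'=k\phi_1+\frac{a\,x\,\omega}{x^2-1},\qquad \phi_1'=\kappa\phi-\frac jx\phi_1-\frac{a\,u\,\omega}{x^2-1},\qquad \omega=x\phi_1+u\phi .\tag{9}$$

Linear systems of this type are known from the theory of the fifth Painlevé equation [16]. Let $(\phi,\phi_1,\omega)$ solve Eq. (9) with $j=0$. Let $(\theta,\theta_1,\varpi)$ solve it with $j=2$, $x\to y$ and $u\to-v$, for the same $a$.

Set $\Sigma=u+v$ and $\eta=1+k\Sigma$. Then Eq. (8) is solved by

$$\begin{aligned}
f_1&=x\phi_1\theta-y\phi\theta_1,&\qquad \eta f_2&=\omega\theta-\phi\varpi=f_1+\Sigma\,\phi\theta,\\
f_3&=y\phi_1\theta-x\phi\theta_1,& \eta sf_4&=(x^2-1)\phi\varpi-(y^2-1)\omega\theta,
\end{aligned}\tag{10}$$

provided that

$$\chi=a\Sigma\eta,\qquad\epsilon=2au\eta .\tag{11}$$

To prove this, define $h=x^{-j}\partial_xx^j(x^2-1)\partial_x-\kappa^2(x^2-1)$ and $c=a(\kappa-ku^2+ju)$. Differentiation of Eq. (9) gives

$$\begin{aligned}
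\omega'&=\kappa x\phi+(1-j+ku)\phi_1,\\
h\phi&=2\kappa x\phi_1+(c+au)\phi,\\
(h+j/x^2)\phi_1&=2\kappa x\phi+(c-au-j)\phi_1,\\
h\omega-2x\omega'&=2\kappa(x^2-1)\phi+(c-au)\omega .
\end{aligned}$$

In terms of the operators $h_x$ and $h_y$ of the two systems,

$$\mathcal L=h_x-h_y+\epsilon-\chi-\frac{4\,[x(x^2-1)\partial_x+y(y^2-1)\partial_y]}{x^2-y^2}.$$

By Eq. (11), the constants combine to $\epsilon-\chi+c_x-c_y=a\Sigma$. Introduce

$$\Pi_1=\frac{x\phi_1\theta+y\phi\theta_1}{x^2-y^2},\quad \Pi_2=\frac{\omega\theta+\phi\varpi}{x^2-y^2},\quad \Pi_3=\frac{(x^2-1)y\phi_1\theta+(y^2-1)x\phi\theta_1}{x^2-y^2}.$$

On applying the product rule, all terms with $\phi_1\theta_1$ cancel, and one is left with

$$\begin{aligned}
\mathcal L(\phi\theta)&=-2k(x^2+y^2-2)\Pi_1-2a(x^2+y^2)\Pi_2,\\
\mathcal Lf_1&=-2(x^2+y^2-2)\Pi_1+2a\Sigma(x^2+y^2)\Pi_2,\\
\big(\mathcal L-\tfrac2{y^2}\big)f_3&=4a\Sigma\,xy\,\Pi_2-4\Pi_3,\\
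\big(\mathcal L-\tfrac1{x^2-1}-\tfrac1{1-y^2}\big)f_4&=4s\,\Pi_1 .
\end{aligned}$$

The first two lines imply $\mathcal Lf_2=-2(x^2+y^2-2)\Pi_1$. The right sides of Eq. (8) follow from Eq. (10) by algebra alone:

$$\begin{aligned}
(2-w_0)f_1+w_3f_3&=2(x^2+y^2-2)\Pi_1,&\qquad w_3f_1-w_0f_3&=-4\Pi_3,\\
(2-w_0)f_2+w_4f_4&=2(x^2+y^2)\Pi_2/\eta,& w_{34}f_4-w_3f_2&=4xy\,\Pi_2/\eta,\\
w_4f_1-w_{34}f_3&=4s\,\Pi_1 .
\end{aligned}$$

Since $\chi/\eta=a\Sigma$, all four equations hold.

It remains to impose the boundary conditions. The function $\phi$ must decay at infinity, and $\theta$ must be even and regular at $y=0$. Regularity at $x=1$ and $y=1$ requires $\omega(1)=\varpi(1)=0$. Then $f_1,f_2,f_3$ and $f_4/s$ are analytic.

The coordinate singularity $\mathbf e_B=\mathbf e_F$ gives no further condition. There $f_3=f_1$ and $f_4=f_2$, so $F$ depends only on $\mathbf M$, as the enlarged stabilizer of $Q$ demands. By the eigenvalue equation, $\Delta F$ has no pole there either.

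For $R=-\phi_1/\phi$ and $S=\theta_1/\theta$, these conditions are Eqs. (3) and (4). Equation (11) gives $\epsilon=2\chi u/(u+v)$, which is Eq. (2).

*The Crossover Behaviour of the Decay Lengths*

For every $\kappa>0$ the branch starting at $a=0$ extends analytically over $0\le\chi\le1/4$. Along it, $\xi_q$ increases strictly with $\kappa$, from $L_{CO}$ to $L_{CU}$. This can be proven directly.

At $a=0$ one has $R=u=1$ and $S=v_0(\kappa y)$, where $v_0(\kappa)=\coth\kappa-1/\kappa$. We first continue the two problems separately, in the parameters $\alpha_B=au$ and $\alpha_F=av$. Write the last terms of Eqs. (3) and (4) as $-aG_B$ and $aG_F$, and define

$$[f]_B=\frac{\int_1^\infty\phi^2f\,dx}{\int_1^\infty\phi^2(1+R^2)\,dx},\qquad [f]_F=\frac{\int_0^1y^2\theta^2f\,dy}{\int_0^1y^2\theta^2(1+S^2)\,dy}.$$

The linearized Riccati equations have the integrating factors $\phi^2$ and $y^2\theta^2$. Integrate them, and eliminate the boundary terms by means of

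$$(\phi^2R)'=\phi^2\Big[a\frac{u^2-R^2}{x^2-1}-\kappa(1+R^2)\Big],\qquad (y^2\theta^2S)'=y^2\theta^2\Big[a\frac{v^2-S^2}{1-y^2}+\kappa(1+S^2)\Big].$$

The result is

$$d\ln u=\ell_B\,d\ln\alpha_B-\gamma_B\,d\ln\kappa,\qquad d\ln v=\ell_F\,d\ln\alpha_F+\gamma_F\,d\ln\kappa,\tag{12}$$

with $\ell_i=(a/\kappa)[G_i]_i$, $\gamma_B=[R^2-1]_B$ and $\gamma_F=[1-S^2]_F$. The denominators are positive norms. Each solution therefore continues analytically as long as $u$ and $v$ stay finite and positive. At $a=0$ one has $G_B=2/(x+1)$, so $u>1$ initially.

Next, for $u>1$ and $\alpha_F\le1/2$,

$$\max(1,u/x)\le R\le u,\qquad vy\le S\le v.\tag{13}$$

To see this, evaluate the derivative of each difference $Z$ at one of its zeros:

| $Z$ | $Z'$ where $Z=0$ |
|---|---|
| $R-1$ | $a(1+u^2-2ux)/(x^2-1)$ |
| $xR-u$ | $[u(1+ku)-\kappa x^2]/x$ |
| $u-R$ | $2au^2/(x+1)-\kappa(u^2-1)$ |
| $S-vy$ | $\kappa(1-v^2y^2)+av^2-3v$, times $1/3$ at $y=0$ |
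| $v-S$ | $2v/y-2av^2/(1+y)-\kappa(1-v^2)$ |

Each entry is a positive multiple of a strictly decreasing function of position. Hence $Z$ cannot be negative between two zeros. Also $Z\ge0$ at both ends of its interval, where at large $x$ one uses $R\simeq1+au/\kappa x$. This proves Eq. (13). The same bounds keep $R$ and $S$ free of poles during the continuation.

Equation (13) gives $0\le G_B\le uR$ and $0<G_F\le2v^2$. Insert these in Eq. (12), and use the elementary bound $\kappa/v_0>\max(3,1+\kappa)$. One finds

$$0\le\frac{d\ln u}{d\alpha_B}\le\frac1{2\kappa},\qquad \frac\kappa v\ge\frac{\kappa}{v_0}-2\alpha_F>\max(3,1+\kappa)-2\alpha_F .\tag{14}$$

Both solutions thus exist up to $\alpha_B,\alpha_F=1/2$, with

$$1\le u\le e^{1/4\kappa},\qquad v_0\le v<\min(1,\kappa/2).\tag{15}$$

Moreover $\ell_F\le2\alpha_Fv/\kappa<1/2$, so that $0<d\alpha_F/da=v/(1-\ell_F)<\kappa$.

Now couple the two problems through $a=\alpha_B/u$, and let $\alpha=\alpha_B+\alpha_F$. While $\alpha\le1/2$, Eq. (14) gives $da/d\alpha_B\ge-1/4\kappa$, and hence $d\alpha/d\alpha_B>3/4$. The sum $\Sigma=u+v=\alpha/a$ does not decrease. This follows from the first form where $a$ grows, and from the second where $a$ falls. Therefore

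$$\chi=\alpha(1-\alpha)+\kappa\Sigma\alpha$$

has a positive derivative, and passes $1/4$ before $\alpha$ reaches $1/2$. This establishes the branch.

Finally, suppose that $d(v/u)=0$ at fixed $\chi>0$, with $d\ln\kappa=1$. Since $v/u=\alpha_F/\alpha_B$, one has $d\ln\alpha_B=d\ln\alpha_F\equiv-t$. The condition $d\chi=0$ gives

$$t=\frac{\kappa\Sigma(1-\gamma_B)}{1-2\alpha+\kappa\Sigma(1+\ell_B)}\in(0,1).$$

By Eq. (12), $d\ln u\le0$, whereas

$$d\ln v\ge\gamma_F-\ell_F\ge\Big(1-v^2-\frac{2av^2}{\kappa}\Big)[1]_F>0 .$$

The last step uses $\alpha_F<1/4$, $a<1/2$ and Eq. (14), which give $\kappa(v^{-2}-1)>2(1-2\alpha_F)>2a$. This contradicts $d(v/u)=0$, so $v/u$ is strictly monotonic. By Eq. (15) it tends to 0 for $\kappa\to0$ and to 1 for $\kappa\to\infty$. For $\chi=0$ the same holds by $v/u=v_0$.

*Fluctuations of the Transmission*

The cumulants of $\ln T$ follow from the expansion in $a$. To first order $u=1+au_1$ and $v=v_0+av_1$, where

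$$u_1=2e^{4\kappa}E_1(4\kappa),\qquad v_1=\int_0^1dy\,\frac{\sinh^2\kappa y}{\sinh^2\kappa}\Big[v_0(\kappa)^2+\frac{(v_0(\kappa y)-y\,v_0(\kappa))^2}{1-y^2}\Big],$$

and $E_1$ is the exponential integral. At order zero, $\langle\ln T\rangle=-L/\xi_0$ with $\xi_0=L_{CO}(1+v_0)$. The next order gives, for long wires,

$$\frac{\mathrm{var}\ln T}{-2\langle\ln T\rangle}=1-\delta,\qquad \delta=\frac{v_0u_1-v_1}{(1+v_0)^2\,[1+\kappa(1+v_0)]}.\tag{16}$$

In the pure classes the log-normal law gives $\delta=0$. Here $\delta\simeq\frac23\kappa\ln(1/\kappa)$ at weak fields and $\delta\simeq1/32\kappa^3$ at strong fields. The exponent $\epsilon(q)$ is therefore not a parabola in the crossover, and the mean of $\ln T$ does not fix its distribution.

*Strong and Weak Fields*

For $\kappa\gg1$ one has $a\simeq\chi/4\kappa$ and $v_0u_1-v_1\simeq1/4\kappa^2$. Thus

$$\frac{\xi_q}{L_{CU}}=1-\frac1{2\kappa}-\frac{q(1-q)}{32\kappa^3}+O(\kappa^{-4}).\tag{17}$$

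Both corrections can be checked without the exact solution. Let $Q$ move with velocity $\dot\vartheta$ along a noncompact diffuson geodesic. The four commuting cooperon modes have frequency $2\kappa$, and the four anticommuting ones have frequency $(4\kappa^2+\dot\vartheta^2/4)^{1/2}$. The one-loop Euclidean Lagrangian is

$$\dot\vartheta^2/4+4\kappa-2(4\kappa^2+\dot\vartheta^2/4)^{1/2}.$$

Its Legendre transform at momentum $\sqrt\chi$ is $\chi/(1-1/2\kappa)+\chi^2/32\kappa^3$, in agreement with Eq. (17). The term $-1/2\kappa=-L_B/L_{CU}$ is the weak localization correction.

For $\kappa\ll1$ and $0<q\le1/2$ we match asymptotic expansions. Equation (4) becomes linear and gives $v\simeq\kappa/3$, so that $au(1+ku)\simeq\chi$.

In the region $x^2\ll u/\kappa$ the term $\kappa\phi$ in Eq. (9) is negligible, and the regular solution is $\phi_1=P_{-q}(x)$. At large $x$ it behaves as $C_qx^{-q}+C_px^{-p}$, with $C_q=2^{-q}\Gamma(\frac12-q)/[\sqrt\pi\,\Gamma(1-q)]$. Hence

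$$u\phi=\omega-x\phi_1\simeq C_q\,\frac{ku+q}{p}\,x^p+C_p\,\frac{ku+p}{q}\,x^q .$$

In the region $x\gg1$, Eq. (9) reduces to $\phi''=(\kappa^2-\chi/x^2)\phi$, with the decaying solution $\sqrt x\,K_{1/2-q}(\kappa x)$. Matching the two powers gives

$$\frac{ku+q}{ku+p}=\zeta\equiv\frac{\Gamma(1+p)\,\Gamma(\frac12+q)^2}{\Gamma(1+q)\,\Gamma(\frac12+p)^2}\Big(\frac\kappa4\Big)^{1-2q}.$$

With $\kappa u=(ku+q)(ku+p)/(1+ku)$, one obtains to leading order

$$\frac{\xi_q}{L_{CO}}-1\simeq\frac{\kappa^2\,(1-\zeta)(p-q\zeta)}{3\,(1-2q)^2\,\zeta}.\tag{18}$$

For fixed $q<1/2$ this is proportional to $|B|^{1+2q}$. At $q\to0$ it reduces to $\kappa/3$, in agreement with $\xi_0$. A linear response of logarithmic averages is familiar from the interference of directed hopping paths [17]. The limit $q\to1/2$ gives the decay length of the average transmission,

$$\frac{\xi_{1/2}}{L_{CO}}\simeq1+\frac{\kappa^2}{6}\,\lambda(\lambda+2),\qquad \lambda=\ln\frac{16}{\kappa}-2-\gamma_E,\tag{19}$$

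where $\gamma_E$ is Euler's constant.

The $B^2$ law found in Ref. [5] thus holds for none of the $\xi_q$. This is not a defect of the interpolation used there. On the compact manifold the field is a bounded perturbation, so even the exact gap is analytic in $B^2$. The singular terms in Eqs. (18) and (19) come from $x\sim1/\kappa$ in the noncompact sector, which spectral determinants do not contain. If the activation energy of Ref. [3] scales with the inverse typical length $1/\xi_0$, it should start linearly in $|B|$ in a fully coherent thick wire. The parameter $\kappa$ can be taken from the weak localization magnetoresistance of the same sample.

The two-scale picture of Ref. [7] requires a state of $\mathcal H$ with the unitary decay rate at arbitrarily weak field. Such a state would lie below the level found here, and is excluded if the leading eigenvalue does not cross. The average transmission then decays with a single length, which leaves $L_{CO}$ continuously and stays below $L_{CU}$ at every finite $\kappa$. This agrees qualitatively with the simulations [8,9]. Single parameter scaling fails in the crossover in a different way: the decay length depends on which moment is measured.

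---

[1] K. B. Efetov and A. I. Larkin, Sov. Phys. JETP **58**, 444 (1983); O. N. Dorokhov, Sov. Phys. JETP **58**, 606 (1983).

[2] K. B. Efetov, *Supersymmetry in Disorder and Chaos* (Cambridge University Press, 1997).

[3] Yu. B. Khavin, M. E. Gershenson and A. L. Bogdanov, Phys. Rev. Lett. **81**, 1066 (1998); Phys. Rev. B **58**, 8009 (1998).

[4] J.-P. Bouchaud, J. Phys. I (France) **1**, 985 (1991); I. V. Lerner and Y. Imry, Europhys. Lett. **29**, 49 (1995).

[5] S. Kettemann, arXiv:cond-mat/0003412.

[6] S. Kettemann and R. Mazzarello, Phys. Rev. B **65**, 085318 (2002).

[7] A. V. Kolesnikov and K. B. Efetov, Phys. Rev. Lett. **83**, 3689 (1999); arXiv:cond-mat/0005101.

[8] H. Schomerus and C. W. J. Beenakker, Phys. Rev. Lett. **84**, 3927 (2000).

[9] M. Weiss, T. Kottos and T. Geisel, Phys. Rev. B **63**, 081306 (2001).

[10] M. A. Skvortsov and P. M. Ostrovsky, JETP Lett. **85**, 72 (2007); E. Khalaf and P. M. Ostrovsky, arXiv:1707.03369.

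[11] A. Grabsch, arXiv:2611.34455.

[12] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985).

[13] D. V. Savin, H.-J. Sommers and Y. V. Fyodorov, JETP Lett. **82**, 544 (2005); A. D. Mirlin, Y. V. Fyodorov, A. Mildenberger and F. Evers, Phys. Rev. Lett. **97**, 046803 (2006).

[14] I. A. Gruzberg, A. W. W. Ludwig, A. D. Mirlin and M. R. Zirnbauer, Phys. Rev. Lett. **107**, 086403 (2011).

[15] A. Altland, S. Iida and K. B. Efetov, J. Phys. A **26**, 3545 (1993).

[16] M. Jimbo, T. Miwa, Y. Môri and M. Sato, Physica D **1**, 80 (1980).

[17] V. L. Nguyen, B. Z. Spivak and B. I. Shklovskii, Sov. Phys. JETP **62**, 1021 (1985); L. B. Ioffe and B. Z. Spivak, arXiv:1305.1895.
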